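\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{\operatorname{E}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\one{\mathbf{1}}
\def\Ru{\overline{R}^{(j)}}
\def\Rl{\underline{R}^{(j)}}
\def\fw{f_{\mathrm{w}}}

\begin{document}
\title{When Gaussian Codebooks Achieve the Secrecy Capacity of the Degraded Diamond-Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give new upper and lower bounds on the secrecy capacity of the degraded Gaussian diamond-wiretap channel of Lee and Khisti. They hold for arbitrary powers, link capacities and rate of randomness, whether the randomness is shared with the relays or kept at the source, and they never differ by more than $0.085$ bit. They coincide whenever the rate carried by the two links is at least $\frac12\log(e^{2C_1}+e^{2C_2}-1)$, which determines the secrecy capacity in ranges where it was unknown. Whenever they do not coincide, we show that non-Gaussian inputs strictly beat the lower bound. This characterizes the channels for which Gaussian superposition with multicoding is optimal, a result that is new even without an eavesdropper. The converse rests on an extremal inequality for dependent inputs, proved by following the error covariance of the two relay signals as the signal-to-noise ratio grows.
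\end{abstract}

\section{Introduction}
In Schein's diamond channel \cite{Schein}, a source reaches its destination through two relays. Suppose that the first hop consists of two noiseless links and the second is a Gaussian multiple access channel (MAC). Correlating the relay signals then raises the received power but uses up link capacity. Traskov and Kramer \cite{TK} and Kang and Liu \cite{KL} created the correlation by multicoding, and \cite{KL} bounded its cost by Ozarow's auxiliary-output method \cite{Oz}. Saeedi Bidokhti and Kramer \cite{SK} added a superposition layer, sharpened the converse, and found the capacity up to a threshold on the correlation. They also observed numerically that Gaussian mixtures can outperform Gaussian inputs. Their bounds were extended to conferencing relays in \cite{DSS}.

Lee and Khisti \cite{LK} added a degraded eavesdropper and studied two scenarios. For symmetric channels in which the source and the relays share randomness, they found the secrecy capacity when the links alone or the MAC alone limit the rate. With randomness at the source only, they found it for large links and, under a side condition, on an intermediate interval. Later work \cite{LZK} determined secure degrees of freedom for non-degraded models. To our knowledge, the bounds of \cite{LK} have remained the best ones for the degraded channel.

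We improve the upper and lower bounds in both scenarios. The new bounds meet under an explicit condition and are within $0.085$ bit of each other for every channel. Where they do not meet, the exact secrecy capacity remains open, but we prove that it strictly exceeds the Gaussian rate.

The lower bound combines the code of \cite{SK} with an outer wiretap code. Shared randomness gives coherent power at no cost to the links, so the message occupies only part of the input covariance. The main task of the converse is to extract this part from an arbitrary code. For this we combine the auxiliary output of \cite{Oz,KL} with the I-MMSE relation \cite{GSV}. The comparison of error covariances is related to the single-crossing results of \cite{BPPS}, and the use of Karush--Kuhn--Tucker (KKT) conditions to certify a Gaussian optimum follows the pattern of \cite{WSS}. Gaussian optimality for related dependence-balance bounds is studied in \cite{GK}. Our non-Gaussian inputs use the Hermite perturbations of Abbe and Zheng \cite{AZ}.

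Section \ref{sec:model} describes the channel, and Section \ref{sec:main} states and compares the bounds. They are derived in Section \ref{sec:proof}. Section \ref{sec:conc} discusses what is left open.

\section{Model}\label{sec:model}
We use the model of \cite{LK}. Logarithms are natural, and numerical examples are given in bits. Relay $k\in\{1,2\}$ is fed by a noiseless link of capacity $C_k>0$ and sends $X_k^n$ with $\|X_k^n\|^2\le nP_k$, where $P_k>0$. The destination and the eavesdropper observe
\[
Y=X_1+X_2+N_Y,\qquad Z=\sqrt g\,Y+N_Z,
\]
where $g\in[0,1)$, and $N_Y\sim\mathcal N(0,1)$ and $N_Z\sim\mathcal N(0,1-g)$ are independent and memoryless. We write $X=(X_1,X_2)$.

The message $W$ and the fictitious message $M$ are independent and uniform, with rates $R$ and $R'\ge0$. The source maps $(W,M)$ to two link indices $J_k$ of rates $C_k$. In the first scenario $X_k^n$ is a function of $(J_k,M)$. In the second it is a function of $J_k$ alone. The destination estimates $W$ from $Y^n$. A rate is achievable if the error probability and $\frac1nI(W;Z^n)$ can both be made to vanish. The supremum of achievable rates in scenario $j\in\{1,2\}$ is $C_S^{(j)}$. For $g=0$, both equal the capacity of the ordinary diamond channel.

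\section{Main Results}\label{sec:main}
Let $\gamma(x)=\frac12\log(1+x)$ and
\[
\psi(x)=x-\tfrac12\log(1-g+ge^{2x}),\qquad \Psi(x)=\psi(\gamma(x))=\gamma(x)-\gamma(gx).
\]
The function $\psi$ is strictly increasing and $1$-Lipschitz. Put $\psi_1(x)=x$, $\psi_2=\psi$, and
\[
C^*=\tfrac12\log(e^{2C_1}+e^{2C_2}-1),\qquad s_r=(e^{2R'}-1)/g,
\]
with $s_r=\infty$ if $g=0$. Note that $\max(C_1,C_2)<C^*<C_1+C_2$.

For a $2\times2$ matrix $Q\succeq0$, let $\rho=Q_{12}/\sqrt{Q_{11}Q_{22}}$, with $\rho=0$ if $Q_{11}Q_{22}=0$. With $\one=(1,1)^T$, define the following functions of $Q$:
\begin{gather*}
a=\one^TQ\one,\qquad v_k=(1-\rho^2)Q_{kk},\qquad v=\sqrt{v_1v_2},\\
f_1=C_1+\gamma(v_2),\qquad f_2=C_2+\gamma(v_1),\qquad f_3=C_1+C_2+\tfrac12\log(1-\rho^2),\\
f_4=\gamma(a),\qquad F=\min\Big(f_1,\,f_2,\,f_3,\,\frac{f_3+f_4}{2}\Big).
\end{gather*}
When $Q_{kk}\le P_k$ for $k=1,2$, also define
\[
b=\big(\sqrt{P_1-Q_{11}},\sqrt{P_2-Q_{22}}\big)^T,\qquad s=a+(b_1+b_2)^2,\qquad \fw=\Psi(\min(s,s_r)).
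\]
The bounds are maxima over the sets
\begin{align*}
\mathcal Q&=\{Q\succeq0:\ Q_{11}\le P_1,\ Q_{22}\le P_2,\ Q_{12}\ge0\},\\
\mathcal A&=\{Q\in\mathcal Q:\ f_4\le\min(f_1,f_2,\max(f_3,C^*))\}.
\end{align*}
Since $f_1,f_2,f_3$ are upper semicontinuous, both sets are compact and the maxima are attained. The next two theorems are proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:ub}
For $j=1,2$ and every $R'\ge0$,
\[
C_S^{(j)}\le\Ru:=\max_{Q\in\mathcal A}\min(\psi_j(f_4),\fw).
\]
\end{theorem}

\begin{theorem}\label{thm:lb}
For $j=1,2$ and every $R'\ge0$,
\[
C_S^{(j)}\ge\Rl:=\max_{Q\in\mathcal Q}\min(\psi_j(F),\fw).
\]
\end{theorem}

In Theorem \ref{thm:lb}, $Q$ is the covariance of a multicoded Gaussian layer. The remaining power goes to a coherent Gaussian layer, so the received power can reach $s$. A secrecy rate $R$ requires the links to carry the rate $\psi_j^{-1}(R)$, which includes the fictitious message when $j=2$. The following theorem compares the bounds and is proved at the end of this section.

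\begin{theorem}\label{thm:meet}
We have $C_S^{(j)}=\Rl=\Ru$ if
\[
\text{1) }\ \Ru\ge\psi_j(C^*)\qquad\text{or}\qquad\text{2) }\ \Rl\le\psi_j(\max(C_1,C_2)).
\]
For all channel parameters, $\Ru-\Rl\le\frac12\log\frac98$, which is less than $0.085$ bit.
\end{theorem}

No better converse can enlarge the set of channels for which $\Rl$ is optimal. This is the content of the next theorem, proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:sharp}
$C_S^{(j)}=\Rl$ if and only if $\Rl=\Ru$.
\end{theorem}

For $P_1=P_2=P$ and $C_1=C_2=C$, the ranges are explicit. Let
\[
\sigma_1(x)=\frac{x}{1-g(1+x)},\qquad\sigma_2(x)=x,\qquad d(x)=4P-\sigma_j(x),
\]
where $x\ge0$ and $\sigma_1$ is used only where its denominator is positive. Then $\Psi(\sigma_j(x))=\psi_j(\gamma(x))$. Let $x_0<x_1<x_2$ be the unique solutions of $d(x)=x$, $d(x)=x/(1+x)$ and $d(x)=0$, respectively.

\begin{theorem}\label{thm:sym}
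For symmetric parameters and $R'\ge\gamma(4gP)$, the following hold.
\begin{enumerate}
\item If $C\le\frac12\gamma(x_0)$, then $C_S^{(j)}=\psi_j(2C)$.
\item If $\frac12\gamma(x_0)\le C\le\gamma(x_1/2)$, then $C_S^{(j)}=\psi_j(\gamma(x))$, where $x\in[x_0,x_1]$ is the unique solution of
\begin{equation}\label{eq:sym}
e^{4C}=\frac{(1+x)(x+d(x))^2}{4x\,d(x)}.
\end{equation}
\item If $\gamma(x_1/2)<C<\gamma(x_2)$, then $C_S^{(j)}>\Rl$.
\item If $C\ge\gamma(x_2)$, then $C_S^{(j)}=\Psi(4P)$.
\end{enumerate}
For smaller $R'$, the secrecy capacity in cases 1, 2 and 4 is the minimum of the stated value and $\Psi(s_r)$.
\end{theorem}

Case 4 is due to \cite{LK}. In the first scenario, the only other range settled there is $C\le\frac12\Psi(2P)$. For $g=0.1$, Theorem \ref{thm:sym} extends this range from $C\le0.33$ to $C\le0.54$ when $P=1$, and from $C\le0.70$ to $C\le1.09$ when $P=10$. In the second scenario, case 1 is new, and case 2 removes the side condition from \cite[Theorem 6]{LK}.

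\begin{remark}
For $g=0$, $\Rl$ is the best rate given by jointly Gaussian variables in the lower bound of \cite{SK}, and cases 1, 2 and 4 are the ranges solved there. Case 3 shows that such variables are suboptimal for every other value of $C$, at every power.
\end{remark}

\subsubsection*{Elementary properties}
We have $v_1=\min_x(1,x)Q(1,x)^T$, and similarly for $v_2$. Thus $v_k\le a$, and $v_k$ is concave and nondecreasing in the order $\preceq$. The function
\[
s=P_1+P_2+2Q_{12}+2b_1b_2=\max\{\one^TK\one:\ K\succeq Q,\ K_{11}\le P_1,\ K_{22}\le P_2\}
\]
is concave and nonincreasing in that order. For $Q\succ0$,
\begin{equation}\label{eq:inv}
Q^{-1}=\begin{pmatrix}1/v_1&-\rho/v\\-\rho/v&1/v_2\end{pmatrix}.
\end{equation}
Expanding shows that $(1+tv_1)(1+tv_2)=(1-\rho^2)(1+ta)+(\rho-tv)^2$. Hence, for $t\in[0,1]$,
\begin{equation}\label{eq:id}
f_3+f_4=C_1+C_2+[\gamma(a)-\gamma(ta)]+\gamma(tv_1)+\gamma(tv_2)-\delta_t,
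\end{equation}
where $\delta_t=-\frac12\log\big(1-\frac{(\rho-tv)^2}{(1+tv_1)(1+tv_2)}\big)\ge0$. In particular,
\begin{equation}\label{eq:sub}
f_3+f_4\le f_1+f_2,\quad\text{with equality if and only if }\rho=v.
\end{equation}
Let $r_k=(Q\one)_k/\sqrt{(1+a)Q_{kk}}$, with $r_k=0$ if $Q_{kk}=0$, and let $\bar r_k=\sqrt{1-e^{-2C_k}}$. Direct calculation gives
\begin{equation}\label{eq:r}
1-r_k^2=\frac{1+v_{3-k}}{1+a},\qquad r_1r_2=\frac{a\rho+v}{1+a}.
\end{equation}
So $f_4\le f_k$ is equivalent to $|r_k|\le\bar r_k$. Finally, for $0\le L\le C_1+C_2$,
\begin{equation}\label{eq:split}
(e^{2(L-C_1)}-1)^++(e^{2(L-C_2)}-1)^+\le e^{2L}-1.
\end{equation}
This is clear if a summand vanishes, and otherwise follows from $x+y\le(1+x)(1+y)-1$.

\begin{lemma}\label{lem:thr}
Let $Q\succeq0$ satisfy $Q_{12}\ge0$ and $f_4\le\min(f_1,f_2)$. Then
\[
f_4\ge C^*\ \Longrightarrow\ \rho\le v\ \Longrightarrow\ f_3\ge C^*.
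\]
\end{lemma}
\begin{IEEEproof}
If $f_4\ge C^*$, then $v_k\ge(e^{2C_k}-1)e^{-2C_{3-k}}$, so $v\ge\bar r_1\bar r_2\ge r_1r_2$. Since $a>0$, (\ref{eq:r}) gives $\rho\le v$. If $\rho\le v$, then (\ref{eq:r}) gives $\rho\le r_1r_2\le\bar r_1\bar r_2$. Therefore $f_3\ge C_1+C_2+\frac12\log(1-\bar r_1^2\bar r_2^2)=C^*$.
\end{IEEEproof}

\begin{remark}
Neither bound is ever weaker than its counterpart in \cite{LK}. Let $K^\nu$ have diagonal $(P_1,P_2)$ and off-diagonal entry $\nu\sqrt{P_1P_2}$. The choices $Q=0$ and $Q=K^\nu$, $\nu\in[0,1]$, give at least the rates of \cite{LK}.

For the upper bounds, take $Q\in\mathcal A$, put $\ell=f_4(Q)$, and define $\nu\le\nu'$ by $a(K^\nu)=a(Q)$ and $K^{\nu'}=Q+bb^T$. In the notation of \cite{LK}, use the correlation $\nu$ in $T_1,T_2,T_3$, $\nu^+$ in $S_1,S_2$, and $\nu'$ in $S_3,S_4$. The terms $f_1,f_2$ are at least $\ell$ by monotonicity, and $C_1+C_2\ge\ell$. Two terms remain, which appear only if the matrix concerned has $0\le\rho\le v$. First, $f_3(K^\nu)\ge\max(f_3(Q),C^*)\ge\ell$, by $\nu\le\rho(Q)$ and Lemma \ref{lem:thr}. Second, (\ref{eq:id}) with $t=\nu'/v(K^{\nu'})$ shows that $K^{\nu'}$ maximizes $f_3+f_4$ on the segment from $Q$ to $K^{\nu'}$. This maximum is at least $2\ell$. Indeed, either $f_3(Q)\ge\ell$, or by Lemma \ref{lem:thr} the segment contains a point with $\rho=v$, where (\ref{eq:sub}) applies.
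\end{remark}

\subsubsection*{Proof of Theorem \ref{thm:meet}}
Let $Q$ attain $\Ru$. If $f_3\ge f_4$, then $F\ge f_4$ and the bounds coincide. Under condition 1 we have $f_4\ge C^*$. Lemma \ref{lem:thr} then gives $f_3\ge C^*$, and $Q\in\mathcal A$ gives $f_3\ge f_4$.

For condition 2, suppose that $\Rl<\Ru$ and, without loss of generality, that $L:=\psi_j^{-1}(\Rl)\le C_2$. For small $\epsilon>0$, the matrix $\diag(\epsilon,v_2(Q))$ has $f_1=f_1(Q)>L$, $f_2>L$, $f_3>L$ and $f_3+f_4\ge f_1+C_2>2L$. Since $\diag(0,v_2(Q))\preceq Q$, it also has $\fw>\Rl$. This contradicts the definition of $\Rl$.

To bound the gap, assume $\Rl<\Ru$. By the above, $\max(C_1,C_2)<f_4<C^*$ and $f_3<f_4$ at $Q$. Thus $v_1,v_2>0$, and $\rho>v$ by Lemma \ref{lem:thr}. Put
\[
z=v(\rho-v)\in(0,\tfrac14],\qquad w=\sqrt z\,(1/v_1,1/v_2)^T,\qquad Q'=(Q^{-1}+ww^T)^{-1}\preceq Q,
\]
and mark values at $Q'$ by primes. By (\ref{eq:inv}), $\rho'=v'$ and $v_k'=v_k^2/(v_k+z)$. Hence $Q'\in\mathcal Q$ and
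\[
\frac{1+v_k}{1+v_k'}=1+\frac{z}{1+v_k+z/v_k}\le1+\frac z{1+2\sqrt z}\le\frac98.
\]
By (\ref{eq:r}), $r_1'r_2'=v'\le v\le r_1r_2$. So $r_k'\le\bar r_k$, that is $f_4'\le f_k'$, for at least one $k$. As $f_3'+f_4'=f_1'+f_2'$, it follows that $F'=\min(f_1',f_2')\ge f_4-\frac12\log\frac98$. The claim follows because $s'\ge s$ and $\psi_j$ is $1$-Lipschitz. \hfill$\blacksquare$

\subsubsection*{Proof of Theorem \ref{thm:sym}}
The rate $R'$ enters both bounds only through a minimum with $\Psi(s_r)$, so it suffices to treat $s_r\ge4P$. Clearly $\Ru\le\min(\psi_j(2C),\Psi(4P))$. This value is achieved by $Q=\frac12(e^{4C}-1)I$ in case 1 and by $Q=0$ in case 4.

For $x\in[x_0,x_2)$, write $d=d(x)$. Let $Q^x\in\mathcal Q$ have diagonal entries $(x+d)/4$ and off-diagonal entry $(x-d)/4$. It satisfies
\[
a=x,\qquad s=\sigma_j(x),\qquad\rho=\frac{x-d}{x+d},\qquad v_1=v_2=\frac{xd}{x+d},
\]
and $\rho\le v$ holds exactly when $x\le x_1$. Now let $Q\in\mathcal Q$ be any nonzero matrix with $s\ge\sigma_j(x)$, and put $d'=Q_{11}+Q_{22}-2Q_{12}$. The inequality of arithmetic and geometric means gives $d'\le4P-s\le d$ and $\rho\ge(a-d')/(a+d')\ge0$. Consequently
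\begin{equation}\label{eq:symb}
\rho\ge\frac{a-d}{a+d},\qquad v_1+v_2\le\frac{2ad}{a+d}.
\end{equation}

In case 2, the right side of (\ref{eq:sym}) equals $(1+x)/(1-\rho(Q^x)^2)$. On $[x_0,x_1]$ it increases from $1+x_0$ to $(1+x_1/2)^2$, so the solution $x$ exists and is unique. By (\ref{eq:sub}), $Q^x$ has $f_3=f_4\le f_1=f_2$ and achieves $\psi_j(\gamma(x))$. Since $x/(1+x)\le d\le x$, (\ref{eq:sym}) also gives $e^{2C}\le1+x/2$, that is, $C^*\le\gamma(x)$. A matrix in $\mathcal A$ with a larger objective would have $a>x$ and $s>\sigma_j(x)$. By (\ref{eq:symb}) it would satisfy $f_4>\gamma(x)\ge\max(f_3,C^*)$, which is impossible.

In case 3, continuity gives $x\in(x_1,x_2)$ with $C=\gamma(x)-\gamma(xd/(x+d))$. At $Q^x$ we have $\rho>v$ and $f_1=f_2=f_4>f_3$. Lemma \ref{lem:thr} shows that $f_4<C^*$, so $Q^x\in\mathcal A$ and $\Ru\ge\psi_j(\gamma(x))$. Suppose that some $Q\in\mathcal Q$ had $F\ge\gamma(x)$ and $s\ge\sigma_j(x)$. Then $v_1,v_2\ge xd/(x+d)$, and (\ref{eq:symb}) would give first $a\ge x$ and then $f_3(Q)\le f_3(Q^x)<\gamma(x)$, a contradiction. Thus $\Rl<\Ru$, and Theorem \ref{thm:sharp} applies. \hfill$\blacksquare$

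\section{Derivation of the Bounds}\label{sec:proof}
\subsection{An extremal inequality}
For $Q\succ0$, let
\[
i_0(Q)=-\tfrac12\log(1-\rho^2),\qquad i_k(Q)=-\tfrac12\log(1-r_k^2),\quad k=1,2.
\]
These are $I(X_1;X_2)$ and $I(X_k;Y)$ for $X\sim\mathcal N(0,Q)$. Given $\lambda\in\mathbb R$ and $\mu_0,\mu_1,\mu_2\ge0$, put $\Phi=\lambda f_4-\sum_{k=0}^2\mu_ki_k$. Gradients are taken in the space of symmetric matrices with the trace inner product.

In this subsection and the next, $(M_0,X_1^n,X_2^n)$ takes finitely many values and is independent of the noise, and $K$ is the matrix with entries $K_{kl}=\frac1n\E\langle X_k^n,X_l^n\rangle$.

\begin{lemma}\label{lem:ext}
Let $G\succ0$ satisfy $\Omega:=\nabla\Phi(G)\succeq0$, and put $\theta=-(G^{-1})_{12}$. Assume that either $\mu_0=0$, or $0<\theta\le1$ and $\mu_1\mu_2=0$. Then
\begin{equation}\label{eq:ext}
\frac1n\Big[\lambda I(X^n;Y^n|M_0)-\sum_{k=1}^2\mu_kI(X_k^n;Y^n|M_0)-\mu_0I(X_1^n;X_2^n|M_0)\Big]\le\Phi(G)+\tr\Omega(K-G).
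\end{equation}
\end{lemma}

\begin{IEEEproof}
If $\mu_0=0$, all terms involving $\theta$ below are omitted.

\emph{Step 1: The error covariance.} Let $S=X_1^n+X_2^n$ and $U_\tau=\tau S+N_\tau$, where $N_\tau$ is an independent standard Brownian motion in $\mathbb R^n$. We identify $U_1$ with $Y^n$. Let $\tilde X_i\in\mathbb R^2$ be the error of the conditional mean estimate of $(X_{1,i},X_{2,i})^T$ from $(U_\tau,M_0)$. Put $\Gamma_\tau=\frac1n\sum_i\E\tilde X_i\tilde X_i^T$ and $\Pi=\one\one^T$. Then $\Gamma_0\preceq K$. As the inputs take finitely many values, $\Gamma_\tau$ is continuous on $[0,1]$ and smooth for $\tau>0$.

At time $\tau+\epsilon$, correct the estimate of the $i$th pair by adding
\[
\Gamma_\tau\one\,\big(U_{\tau+\epsilon,i}-U_{\tau,i}-\epsilon\E[S_i|U_\tau,M_0]\big).
\]
The bracket is $\epsilon\one^T\tilde X_i$ plus independent noise of variance $\epsilon$. So the corrected estimate has average error covariance $\Gamma_\tau-\epsilon\Gamma_\tau\Pi\Gamma_\tau+O(\epsilon^2)$. Since $U_{\tau+\epsilon}$ is a sufficient statistic for the two observations, this matrix dominates $\Gamma_{\tau+\epsilon}$. Hence
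\begin{equation}\label{eq:ric}
\dot\Gamma_\tau\preceq-\Gamma_\tau\Pi\Gamma_\tau.
\end{equation}
For the input $\mathcal N(0,G)$, the error covariance is $G_\tau=(G^{-1}+\tau\Pi)^{-1}$, which satisfies (\ref{eq:ric}) with equality.

\emph{Step 2: An integral bound.} The I-MMSE relation \cite{GSV} states that $\frac{d}{d\tau}I(S;U_\tau|T)=\frac12\E\|S-\E[S|U_\tau,T]\|^2$ for side information $T$ such that $(S,T)$ is independent of the noise. It yields
\[
\frac1nI(X^n;U_t|M_0)=\frac12\int_0^ta(\Gamma_\tau)\,d\tau,\qquad
\frac1nI(X_k^n;U_t|X_{3-k}^n,M_0)\le\frac12\int_0^tv_k(\Gamma_\tau)\,d\tau.
\]
For the inequality, note that an estimator who knows $X_{3-k}^n$ can subtract any multiple of $\tilde X_{3-k,i}$ from the error $\tilde X_{k,i}$. As in \cite{KL}, we write
\begin{align*}
I(X_1^n;X_2^n|M_0)={}&I(X^n;U_\theta|M_0)-\sum_{k=1}^2I(X_k^n;U_\theta|X_{3-k}^n,M_0)+I(X_1^n;X_2^n|U_\theta,M_0)
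\end{align*}
and drop the last term. By the chain rule, the left side of (\ref{eq:ext}) is then at most $\int_0^1\varphi_\tau(\Gamma_\tau)\,d\tau$, where
\[
2\varphi_\tau=\lambda'a+\mu_2v_1+\mu_1v_2+\mu_01_{\{\tau<\theta\}}(v_1+v_2-a),\qquad\lambda'=\lambda-\mu_1-\mu_2.
\]
Each $\varphi_\tau$ is concave. For $X\sim\mathcal N(0,Q)$, the only loss is the dropped term, so
\begin{equation}\label{eq:gauss}
\int_0^1\varphi_\tau\big((Q^{-1}+\tau\Pi)^{-1}\big)\,d\tau=\Phi(Q)+\mu_0I(X_1;X_2|U_\theta).
\end{equation}
The last term is smooth and nonnegative in $Q$. It vanishes at $G$ because $G_\theta$ is diagonal, and so its gradient vanishes there too. Define
\[
\Sigma_\tau=\int_\tau^1G_t\nabla\varphi_t(G_t)G_t\,dt,\qquad\Omega_\tau=G_\tau^{-1}\Sigma_\tau G_\tau^{-1}.
\]
Evaluating and differentiating (\ref{eq:gauss}) at $G$ gives $\int_0^1\varphi_\tau(G_\tau)\,d\tau=\Phi(G)$ and $\Omega_0=\Omega$. In particular, $\Sigma_0\succeq0$.

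\emph{Step 3: $\Sigma_\tau\succeq0$ for all $\tau$.} Write
\[
a_\tau=a(G_\tau)=\frac1{1/a(G)+\tau},\qquad v_{k,\tau}=v_k(G_\tau)=\frac1{1/v_k(G)+\tau},\qquad u=\frac{G\one}{a(G)}.
\]
Let $e_1,e_2$ be the unit vectors. We have $G_\tau\one=a_\tau u$ and $v_k(Q)=1/(Q^{-1})_{kk}$, so
\[
G_\tau\Pi G_\tau=-\dot G_\tau=-\dot a_\tau uu^T,\qquad G_\tau\nabla v_k(G_\tau)G_\tau=-\dot v_{k,\tau}e_ke_k^T.
\]
Integrating, and using $G_\theta=\diag(v_{1,\theta},v_{2,\theta})$, we get $2\Sigma_\tau=A_\tau-\mu_01_{\{\tau<\theta\}}B_\tau$, where
\begin{align*}
A_\tau&=\lambda'\alpha_\tau uu^T+\diag\big(\mu_2(v_{1,\tau}-v_{1,1}),\ \mu_1(v_{2,\tau}-v_{2,1})\big),\\
B_\tau&=G_\tau-\diag(v_{1,\tau},v_{2,\tau})=\beta_\tau\begin{pmatrix}(\theta-\tau)v_{1,\tau}&1\\1&(\theta-\tau)v_{2,\tau}\end{pmatrix},
\end{align*}
with $\alpha_\tau=a_\tau-a_1$ and $\beta_\tau=(G_\tau)_{12}=u_1u_2(a_\tau-a_\theta)$.

The ratio $(v_{k,\tau}-v_{k,1})/\alpha_\tau=v_{k,\tau}v_{k,1}/(a_\tau a_1)$ is nondecreasing in $\tau$, because $v_k(G)\le a(G)$. Hence
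\begin{equation}\label{eq:A}
A_\tau\succeq(\alpha_\tau/\alpha_0)A_0.
\end{equation}
This settles the case $\mu_0=0$.

Let $\mu_0>0$ and, by symmetry, $\mu_2=0$. Then $\beta_\tau>0$ for $\tau<\theta$. The $(1,1)$ entry of $A_0\succeq\mu_0B_0$ forces $\lambda'>0$, so $A_0\succeq0$, and (\ref{eq:A}) covers $\tau\ge\theta$. For $\tau<\theta$, the products $(\theta-\tau)v_{k,\tau}$ decrease in $\tau$, so $B_\tau\preceq(\beta_\tau/\beta_0)B_0$. Moreover, $\theta\le1$ implies $a_\theta\ge a_1$, and thus
\[
\frac{\beta_\tau}{\beta_0}=\frac{a_\tau-a_\theta}{a_0-a_\theta}\le\frac{a_\tau-a_1}{a_0-a_1}=\frac{\alpha_\tau}{\alpha_0}.
\]
Therefore $2\Sigma_\tau\succeq(\beta_\tau/\beta_0)(A_0-\mu_0B_0)\succeq0$.

\emph{Step 4: Comparison with the Gaussian path.} Put $\Delta_\tau=\Gamma_\tau-G_\tau$. From (\ref{eq:ric}), $\Delta_\tau\Pi\Delta_\tau\succeq0$ and the definition of $\Omega_\tau$, we have, except at $\tau=\theta$,
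\[
\dot\Delta_\tau\preceq-\Delta_\tau\Pi G_\tau-G_\tau\Pi\Delta_\tau,\qquad
\dot\Omega_\tau=-\nabla\varphi_\tau(G_\tau)+\Pi G_\tau\Omega_\tau+\Omega_\tau G_\tau\Pi.
\]
Since $\Omega_\tau\succeq0$, these give $\frac d{d\tau}\tr\Omega_\tau\Delta_\tau\le-\tr\nabla\varphi_\tau(G_\tau)\Delta_\tau$. By concavity and $\Omega_1=0$,
\[
\int_0^1[\varphi_\tau(\Gamma_\tau)-\varphi_\tau(G_\tau)]\,d\tau\le\int_0^1\tr\nabla\varphi_\tau(G_\tau)\Delta_\tau\,d\tau\le\tr\Omega\Delta_0\le\tr\Omega(K-G).
\]
Together with Step 2, this proves (\ref{eq:ext}).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:ub}}
The following lemma extracts a matrix in $\mathcal A$ from any code.

\begin{lemma}\label{lem:cov}
Suppose that $H(X_k^n|M_0)\le nC_k$ and $K_{kk}\le P_k$ for $k=1,2$, and let $\ell=\frac1nI(X^n;Y^n|M_0)$. Then some $Q\in\mathcal A$ has $f_4(Q)=\ell$ and $s(Q)\ge a(K)$.
\end{lemma}

\begin{IEEEproof}
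Since $n\ell\le H(X^n|M_0)$, the hypotheses give
\begin{equation}\label{eq:budget}
I(X_k^n;Y^n|M_0)\le nC_k,\qquad I(X_1^n;X_2^n|M_0)\le n(C_1+C_2-\ell).
\end{equation}
If $\ell=0$, take $Q=0$. We may also assume $\ell<C_1+C_2$, since the case of equality follows by enlarging $C_1$ slightly and passing to a limit point of the resulting matrices.

Put $x=e^{2\ell}-1$ and $\bar\rho=\sqrt{1-e^{2(\ell-C_1-C_2)}}$. Let $\mathcal K$ be the set of $Q\succeq0$ that satisfy $a(Q)=x$ and
\begin{align}
(Q\one)_k&\le\bar r_k\sqrt{(1+a(Q))Q_{kk}},\quad k=1,2,\label{eq:c1}\\
Q_{12}&\le\bar\rho\sqrt{Q_{11}Q_{22}}\quad\text{(imposed only if $\ell>C^*$)}.\label{eq:c0}
\end{align}
The right sides are concave, so $\mathcal K$ is closed and convex. We first show that some $Q\in\mathcal K$ satisfies $Q\preceq K$.

\emph{Case 1: $\ell\le\max(C_1,C_2)$.} Say $\ell\le C_2$. Then (\ref{eq:c1}) for $k=2$ follows from $a(Q)=x$ and the Cauchy--Schwarz inequality. Write $K=cc^T+\diag(0,w)$ with $w=v_2(K)$. The Gaussian bound on entropy gives $x\le a(K)$ and $\ell\le C_1+\gamma(w)$. If $w\ge x$, take $Q=\diag(0,x)$. Otherwise take $Q=tcc^T+\diag(0,w)$, with $t\in(0,1]$ chosen so that $a(Q)=x$. Then $(Q\one)_1^2=Q_{11}(x-w)\le\bar r_1^2(1+x)Q_{11}$, as required.

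\emph{Case 2: $\ell>\max(C_1,C_2)$.} Every element of $\mathcal K$ is positive definite. Indeed, a singular one would be $cc^T$ with $c_1+c_2=\sqrt x$, and (\ref{eq:c1}) for an index with $c_k>0$ would read $\ell\le C_k$. For large $t$, the matrix $\frac x4\Pi+t(e_1-e_2)(e_1-e_2)^T$ lies in $\mathcal K$ and satisfies the inequalities strictly.

Suppose that $K$ lies outside the closed convex set $\mathcal K+\{D:D\succeq0\}$. By separation, some $\Omega\succeq0$ has $\tr\Omega K<\inf_{\mathcal K}\tr\Omega Q$. After adding a small multiple of the identity, we may assume $\Omega\succ0$. The infimum is then attained at some $G\in\mathcal K$, and
\begin{equation}\label{eq:sep}
\tr\Omega(K-G)<0.
\end{equation}
Slater's condition holds, so $G$ satisfies the KKT conditions. An active constraint means $r_k=\bar r_k>0$ or $\rho=\bar\rho>0$. Its gradient is then a positive multiple of $\nabla i_k$ or $\nabla i_0$, respectively. Hence $\Omega=\nabla\Phi(G)$ for some $\lambda\in\mathbb R$ and $\mu_0,\mu_1,\mu_2\ge0$, where the multipliers of inactive or absent constraints vanish.

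Suppose that $\mu_0>0$. Then $\ell>C^*$ and $\rho(G)>0$, so Lemma \ref{lem:thr} and (\ref{eq:inv}) give $0<\theta\le1$. If also $\mu_1\mu_2>0$, then $f_1=f_2=f_3=f_4=\ell$ at $G$. By (\ref{eq:sub}) and (\ref{eq:r}), this gives $\rho=v=\bar r_1\bar r_2$ and so $\ell=f_3=C^*$, which is false.

Thus Lemma \ref{lem:ext} applies. By (\ref{eq:budget}) and complementary slackness, the left side of (\ref{eq:ext}) is at least $\Phi(G)$. This contradicts (\ref{eq:sep}).

In both cases we now have $Q\in\mathcal K$ with $Q\preceq K$, and hence $s(Q)\ge a(K)$. If $Q_{12}\ge0$, then $Q\in\mathcal A$ and we are done. Suppose that $Q_{12}<0$. If $(Q\one)_2\ge0$, then (\ref{eq:c1}) and (\ref{eq:r}) give $Q_{11}\ge v_1\ge e^{2(\ell-C_2)}-1$. If $(Q\one)_2<0$, then $Q_{11}>x$, so the same lower bound on $Q_{11}$ holds. The corresponding bound holds for $Q_{22}$, and $Q_{11}+Q_{22}>x$. By (\ref{eq:split}), there are numbers
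\[
q_k\in\big[(e^{2(\ell-C_{3-k})}-1)^+,\,Q_{kk}\big]\quad\text{with}\quad q_1+q_2=x.
\]
The matrix $\diag(q_1,q_2)$ lies in $\mathcal A$. Its value of $s$ is at least $s(Q)$, because $s=P_1+P_2+2Q_{12}+2b_1b_2$.
\end{IEEEproof}

Consider now a sequence of codes achieving $R$. Let $M_0=M$ in the first scenario, and let $M_0$ be constant in the second. Lemma \ref{lem:cov} applies to each code and gives a matrix $Q$. Put $\iota=\frac1nI(X^n;Y^n)$. The entropy power inequality yields
\[
\tfrac1nI(X^n;Z^n)\ge\tfrac12\log(1-g+ge^{2\iota})=\iota-\psi(\iota).
\]
As in \cite{LK}, secrecy, Fano's inequality and degradedness give
\[
nR\le I(W;Y^n|Z^n)+o(n)\le I(X^n;Y^n)-I(X^n;Z^n)+o(n)\le n\psi(\iota)+o(n).
\]
We have $\iota\le\gamma(a(K))\le\gamma(s(Q))$. We also have $I(X^n;Z^n)\le I(W;Z^n)+H(M)\le nR'+o(n)$, so $\iota\le\gamma(s_r)+o(1)$. Hence $R\le\fw(Q)+o(1)$.

In the second scenario, $\iota=\ell$ and so $R\le\psi(\ell)+o(1)$. In the first, $nR\le I(W;Y^n|M)+o(n)\le n\ell+o(n)$. Since $\ell=f_4(Q)$, we conclude that $R\le\Ru$. \hfill$\blacksquare$

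\subsection{Proof of Theorem \ref{thm:lb}}
The coding result below allows non-Gaussian inputs, which Theorem \ref{thm:sharp} needs. It is proved in Section \ref{sub:sec}.

\begin{lemma}\label{lem:code}
Let $X'=(X_1',X_2')$ have mean zero and covariance $Q\in\mathcal Q$, and let $a(Q)\le\sigma\le s(Q)$ and $\sigma<s_r$. Put $X_k=X_k'+tb_kV$, where $V\sim\mathcal N(0,1)$ is independent of $X'$ and $t\in[0,1]$ is such that $\E(X_1+X_2)^2=\sigma$. With $Y'=X_1'+X_2'+N_Y$, let
\begin{align*}
L^\circ=\min\Big\{&C_1+I(X_2';Y'|X_1'),\ \ C_2+I(X_1';Y'|X_2'),\ \ C_1+C_2-I(X_1';X_2'),\\
&\tfrac12\big[C_1+C_2-I(X_1';X_2')+I(X';Y')\big],\ \ I(X;Y)\Big\}.
\end{align*}
Then $C_S^{(1)}\ge\min(L^\circ,\Psi(\sigma))$ and $C_S^{(2)}\ge L^\circ-\gamma(g\sigma)$.
\end{lemma}

Fix $Q\in\mathcal Q$ and $0<R<\min(\psi_j(F),\fw)$. Define $L$ and $\sigma$ by $\psi_j(L)=\Psi(\sigma)=R$. Then $L<F$ and $\sigma<\min(s,s_r)$. Also $L\le\gamma(\sigma)$, with equality if $j=2$.

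If $a>\sigma$, we modify $Q$. First lower $Q_{12}$ to zero, and then lower each $Q_{kk}$ to $(e^{2(L-C_{3-k})}-1)^+$. Along this path $f_1,f_2,f_3\ge L$, and at its end $a\le\sigma$ by (\ref{eq:split}). We stop where $a=\sigma$. There $f_4\ge L$, and hence $F\ge L$.

So we may assume $a\le\sigma\le s$ and $F\ge L$. For Gaussian $X'$ we have $L^\circ=\min(F,\gamma(\sigma))\ge L$, and Lemma \ref{lem:code} gives $C_S^{(j)}\ge R$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:sharp}}
Assume $R:=\Rl<\Ru$. We must show that $C_S^{(j)}>R$. Define $L$ and $\sigma$ by $\psi_j(L)=\Psi(\sigma)=R$. Let $\bar Q$ attain $\Ru$, and put $\bar a=a(\bar Q)$ and $\bar s=s(\bar Q)$. Then $\gamma(\bar a)>L$ and $\min(\bar s,s_r)>\sigma$. By Theorem \ref{thm:meet}, $\max(C_1,C_2)<L<C^*$.

Call $Q\in\mathcal Q$ \emph{optimal} if $F\ge L$ and $s\ge\sigma$. Such a matrix exists, and it is positive definite because $f_1,f_2\ge L$. For an optimal $Q$ and $\eta\in[0,1]$, put
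\[
Q_\eta=(1-\eta)Q+\eta\bar Q,\qquad e^{2L_\eta}=(1-\eta)e^{2L}+\eta(1+\bar a).
\]
Concavity of $v_1,v_2$ and $s$ gives
\begin{equation}\label{eq:mix}
f_1(Q_\eta),\,f_2(Q_\eta)\ge L_\eta,\qquad s(Q_\eta)\ge(1-\eta)\sigma+\eta\bar s.
\end{equation}
Since $Q_\eta$ cannot give a rate above $\Rl$, taking $\eta$ small shows that
\begin{equation}\label{eq:active}
\text{no optimal $Q$ has both $f_3>L$ and $f_3+f_4>2L$.}
\end{equation}

\emph{Step 1: Every optimal $Q$ has $f_4\le L$ and $\rho>v$.} We exclude three cases.

Suppose that $f_4>L$. Then $f_3=L$ by (\ref{eq:active}), so $\rho>0$. By (\ref{eq:sub}) and symmetry, we may assume $f_2>L$. Replace $Q$ by $Q-\epsilon Qe_1e_1^TQ$ for small $\epsilon>0$. This preserves $v_2$ and lowers $Q_{22}$, so it raises $f_3$. It does not lower $s$. The new matrix is optimal and violates (\ref{eq:active}).

Suppose that $f_4=L$ and $\rho\le v$. Then Lemma \ref{lem:thr} gives $f_3\ge C^*>L$, contrary to (\ref{eq:active}).

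Suppose that $f_4<L$ and $\rho\le v$. Then $f_3>L$, and $b\ne0$ because $a<\sigma\le s$. Replace $Q$ by $Q+\epsilon bb^T$, which preserves $s$ and does not lower $f_1$ or $f_2$. Apply (\ref{eq:id}) with $t$ fixed at the initial value of $\rho/v$. At $\epsilon=0$, the derivative of $\delta_t$ is zero and that of $a$ is positive. The derivative of $v_k$ is $v_k^2(Q^{-1}b)_k^2$, which is positive for at least one $k$. Hence $f_3+f_4$ strictly increases, through the bracket in (\ref{eq:id}) if $t<1$ and through the terms $\gamma(tv_k)$ if $t>0$. This again violates (\ref{eq:active}).

\emph{Step 2: The perturbation.} Fix an optimal $Q$, and fix $\eta_0>0$ such that $\rho>v$ at $Q_\eta$ for all $\eta\in[0,\eta_0]$. In this step, all matrix functions are evaluated at $Q_\eta$. Expectations and $L^2$ norms refer to $X'\sim\mathcal N(0,Q_\eta)$.

Let $\xi_k$ be $X_k'$ scaled to unit variance. The variance of $\E[\xi_k|X_{3-k}',Y']$ is $\kappa_k^2=(\rho^2+v_k)/(1+v_k)$. Since
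\[
\rho^2(1+v_1)(1+v_2)-(\rho^2+v_1)(\rho^2+v_2)=(1-\rho^2)(\rho^2-v^2)>0,
\]
there is a constant $\omega>1$ with $\rho/(\kappa_1\kappa_2)\ge\omega$ on $[0,\eta_0]$.

Let $H_p$ be the orthonormal Hermite polynomial of even degree $p\ge4$, and put
\[
\chi_k=\kappa_k^{-p}H_p(\xi_k),\qquad\chi=\chi_1+\chi_2.
\]
Multiply the density of $X'$ by $1+\epsilon\chi$. As $H_p$ is bounded below, this factor is at least $\frac12$ for small $\epsilon>0$. As $\chi$ is orthogonal to all polynomials of degree at most two, the result is a probability density with the same mean and covariance.

For a subvector $T$ of $(X_1',X_2',Y')$, the density is multiplied by $1+\epsilon\E[\chi|T]$. Its entropy therefore drops by its divergence from the Gaussian law, which is
\[
D_T=\tfrac12\epsilon^2\|\E[\chi|T]\|^2+O(\epsilon^3).
\]
Here we used $|(1+y)\log(1+y)-y-y^2/2|\le|y|^3$ for $y\ge-\frac12$. For fixed $p$, the error term is uniform in $\eta\in[0,\eta_0]$.

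Standard jointly Gaussian variables $\xi,\xi'$ with correlation $r$ satisfy $\E[H_p(\xi)|\xi']=r^pH_p(\xi')$. Hence $\|\E[\chi_k|X_{3-k}',Y']\|=1$, and so $\|\E[\chi|Y']\|\le2$. Up to $O(\epsilon^3)$, the perturbation has the following effects.
\begin{itemize}
\item $I(X';Y')$ drops by $D_{Y'}\le2\epsilon^2$. By data processing for divergence, $I(X;Y)$ drops by no more than this.
\item $I(X_2';Y'|X_1')$ drops by
\[
D_{X_1'Y'}-D_{X_1'}=\tfrac12\epsilon^2\big\|\E[\chi_2|X_1',Y']-\E[\chi_2|X_1']\big\|^2\le\tfrac12\epsilon^2.
\]
The same bound holds for $I(X_1';Y'|X_2')$.
\item $I(X_1';X_2')$ drops by
\[
D_{X_1'}+D_{X_2'}-D_{X'}=\epsilon^2\Big[\Big(\frac{\rho}{\kappa_1\kappa_2}\Big)^p+\frac{\rho^{2p}}2\big(\kappa_1^{-2p}+\kappa_2^{-2p}\big)\Big]\ge\omega^p\epsilon^2.
\]
\end{itemize}
Thus the saving in link capacity grows without bound in $p$, while the losses do not.

\emph{Step 3: Choice of parameters.} Put $\sigma_\eta=(1-\eta)\sigma+\eta\bar s$ if $j=1$, and $\sigma_\eta=(1-\eta)\sigma+\eta\bar a$ if $j=2$. Step 1 gives $a(Q)\le\sigma$, so by (\ref{eq:mix}) we have $a(Q_\eta)\le\sigma_\eta\le s(Q_\eta)$. Also $\sigma_\eta<s_r$ for small $\eta$, and $L_\eta\le\gamma(\sigma_\eta)$, with equality if $j=2$. By smoothness in $\eta$, there are $c,c'>0$, independent of $p$, such that for small $\eta$,
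\[
\min(\psi_j(L_\eta),\Psi(\sigma_\eta))\ge R+c\eta,\qquad F(Q_\eta)\ge L_\eta-c'\eta.
\]
Fix an even $p\ge4$ with $\omega^p\ge8c'/c$, and take $\eta=4\epsilon^2/c$. Then $\frac12\omega^p\epsilon^2\ge c'\eta$. By (\ref{eq:mix}) and Step 2, each of the five terms in $L^\circ$ is at least $L_\eta-3\epsilon^2$ for small $\epsilon$. Lemma \ref{lem:code}, applied with $\sigma_\eta$, gives
\[
C_S^{(j)}\ge R+c\eta-3\epsilon^2=R+\epsilon^2>R.
\]
\hfill$\blacksquare$

\subsection{Coding scheme and secrecy analysis}\label{sub:sec}
It remains to prove Lemma \ref{lem:code}. By \cite[Theorem 1]{SK}, without a secrecy constraint every rate below
\begin{align*}
\min\Big\{&C_1+I(X_2;Y|X_1,V),\ C_2+I(X_1;Y|X_2,V),\ C_1+C_2-I(X_1;X_2|V),\\
&\tfrac12[C_1+C_2-I(X_1;X_2|V)+I(X;Y|V)],\ I(X;Y)\Big\}
\end{align*}
is achievable, for any law of $(V,X_1,X_2)$. The code is deterministic and sends jointly typical codeword pairs. For our inputs, this minimum is $L^\circ$. We apply the result after quantizing $X_1',X_2',V$ separately and scaling them down slightly. In the limit of fine quantization, none of the five terms is reduced.

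Fix $0<L<L^\circ$ and a small $\delta>0$. Discard the vanishing fraction of messages that have no typical pair. For large $n$ we obtain an inner code $t\mapsto(x_1(t),x_2(t))$ of rate $L$, with vanishing error probability, that meets the power constraints and has
\[
\big|\tfrac1n\|x_1(t)+x_2(t)\|^2-\sigma\big|\le\delta\quad\text{for all }t.
\]
If $g=0$, this already proves the lemma. Assume $g>0$.

Let $T$ be a uniform inner message. In the first scenario, let $\Theta$ be an independent Haar-distributed orthogonal $n\times n$ matrix. In the second, let $\Theta$ be the identity. With the inputs $X_k^n=\Theta x_k(T)$, Fano's inequality and the Gaussian bound on entropy give
\[
I(T;Y^n|\Theta)\ge nL-o(n),\qquad I(\Theta,T;Z^n)\le n\gamma(g(\sigma+\delta)).
\]
In the first scenario we also have $I(\Theta,T;Y^n)\ge I(\Theta;Y^n|T)\ge n\gamma(\sigma-\delta)-o(n)$. Indeed, given $T$, the sum of the inputs is uniform on a sphere of squared radius at least $n(\sigma-\delta)$. By concavity and rotation invariance, the uniform law maximizes mutual information among laws on that sphere, and codes on a sphere achieve the Gaussian capacity \cite{Sh}.

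Put $R_M=\gamma(g(\sigma+\delta))+\delta$. Since $\sigma<s_r$, we have $R_M<R'$ for small $\delta$. The outer code spans $n'$ inner blocks and uses a part $m$ of the fictitious message of rate $R_M$.
\begin{itemize}
\item Codebook generation: Draw an i.i.d.\ sequence $\Theta^{n'}(m)$ for each $m$ and an i.i.d.\ sequence $T^{n'}(w,m)$ for each $(w,m)$, all independently.
\item Encoding: In block $i$, the source applies the inner encoder to $T_i(w,m)$. Each relay multiplies its inner codeword by $\Theta_i(m)$, which preserves its power. The relays need $m$ only in the first scenario.
\item Decoding and error analysis: This is a superposition code for the memoryless channel $(\Theta,T)\mapsto Y^n$. Threshold decoding recovers $(w,m)$ with vanishing error probability as $n'\to\infty$ if
\[
nR<I(T;Y^n|\Theta),\qquad n(R+R_M)<I(\Theta,T;Y^n).
\]
\item Secrecy: For fixed $w$, the words $(\Theta^{n'}(m),T^{n'}(w,m))$ are i.i.d.\ over $m$. Let $\Lambda$ be a sum of $n'$ independent copies of the information density between $(\Theta,T)$ and $Z^n$. The usual soft-covering application of Jensen's inequality bounds the average over codebooks as
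\[
\E D\big(P_{Z^{nn'}|W=w}\,\big\|\,P_{Z^n}^{\otimes n'}\big)\le\E\log\big(1+e^{\Lambda-nn'R_M}\big)\le\log2+\E(\Lambda-nn'R_M)^+.
\]
Since $nR_M>I(\Theta,T;Z^n)$, this is $o(n')$ by the law of large numbers in $L^1$. The leakage $I(W;Z^{nn'})$ is at most the average of these divergences over $w$.
\end{itemize}
By Markov's inequality, some sequence of codebooks is both reliable and secret. Letting $n\to\infty$, $\delta\to0$ and $L\to L^\circ$ gives the two rates in Lemma \ref{lem:code}. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
For both scenarios of \cite{LK} and every rate of randomness, we have located the secrecy capacity within $0.085$ bit. We have determined it exactly for every channel on which Gaussian superposition with multicoding is optimal. One condition, $\rho\le v$, governs both sides of this result. When it holds, a noisier copy of the output makes the Gaussian inputs conditionally independent, and the converse can account for their correlation. When it fails, Hermite perturbations of high degree reduce the cost of that correlation at a much smaller loss on the MAC.

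The exact secrecy capacity in the remaining range is open, even for $g=0$. In particular, we do not know whether $\Ru$ is achievable there.

\end{document}
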